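\documentclass[11pt]{article}
\usepackage{mathptmx}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Random vortex dynamics directly from Duhamel's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we give a short proof of the forward Feynman--Kac formula of Qian, S\"uli and Zhang, and with it of their closed random vortex system for the three-dimensional Navier--Stokes equations. We integrate the equation that defines the gauge functional, first over pinned paths and then against the source in Duhamel's formula. One term appears on both sides, and the formula is what remains when it is cancelled. The argument needs no time reversal, no duality of conditional laws, no series expansion and no uniqueness theorem for systems. It gives the formula at every point, for a bounded measurable drift and a possibly unbounded matrix potential.
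\end{abstract}

\section{Introduction}

Chorin's random vortex method \cite{Chorin} computes a viscous flow by following particles that carry vorticity and diffuse. In the plane the vorticity of a particle does not change, and the convergence of the method was established by Goodman \cite{Goodman} and Long \cite{Long}. In space, vorticity is stretched, and each particle must also carry a matrix that depends on its path. Qian, S\"uli and Zhang \cite{QSZ} identified a closed system of equations for the particle and this matrix. Their result rests on a forward Feynman--Kac formula for parabolic systems \cite[Theorem 4]{QSZ}.

Two kinds of proof of such formulae are in use. The first goes through time reversal. In \cite{QSZ} one compares the transition densities of two diffusions and deduces a duality between their pinned laws. One then obtains a backward Feynman--Kac formula by It\^o calculus with a second matrix functional (cf.\ \cite{BFR}), disintegrates it, and reverses the matrix equation. This route is also taken in \cite{Qian,QianShen} and in the recent account \cite{GuoQian}.

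The second kind is a verification. One shows by stochastic calculus that the proposed expectation solves the system, and then appeals to uniqueness for that system. The closest work of this kind is that of Fontbona \cite{Fontbona06,Fontbona10}, following Esposito and Pulvirenti \cite{EP}. It represents the vorticity, in the weak sense, by forward particles with bounded matrix weights driven by the full velocity gradient. Constantin and Iyer \cite{CI} use a verification based on stochastic flows.

In this paper we show that neither time reversal nor verification is required. Duhamel's formula for the scalar advection--diffusion equation is recorded in \cite[(2.21)]{QSZ}, but is set aside there because the unknown occurs on both sides. We observe that the unwanted term cancels after one change in the order of integration. The proof then consists of two identities and one integrability bound. We never have to differentiate the proposed expectation, or even to show that it is continuous.

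The ingredients are classical, and we claim only their use for this theorem. The integral equation \eqref{eq:U} below is a matrix version of the perturbation formula that goes back to Kac \cite{Kac}; it is usually solved by iteration, as in \cite{FP,BHJ}. Pairing an integral equation with its adjoint is the reciprocity argument of Monte Carlo transport theory \cite{SG}. The initial datum and the source are combined into one space--time measure also in \cite{Fontbona10}.

Section 2 fixes the notation, recalls Duhamel's formula with a proof, and explains the idea. Section 3 defines the pinned measures and gives the integrability bound. The forward Feynman--Kac formula is proved in Section 4, and the random vortex system is derived in Section 5. No result of \cite{QSZ} is used.

\section{Basic facts and the main idea}

Fix $\nu>0$ and $T>0$. Let $b$ be a bounded, Borel measurable vector field on $\R^d\times[0,T]$, divergence-free in the sense of distributions. Put $L_b:=\nu\Delta+b\cdot\nabla$, and let $h_t$ be the kernel of $\mathrm{e}^{\nu t\Delta}$. Spatial integrals are over the whole space, and matrices carry the operator norm.

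We quote the following standard facts (see \cite{SV} and \cite[Theorem 1.2]{MPZ}; the bound goes back to \cite{Aronson}). The equation
\begin{equation}\label{eq:sde}
\mathrm{d}X(t)=b(X(t),t)\dd t+\sqrt{2\nu}\dd B(t),\qquad X(s)=y,
\end{equation}
has a weak solution, unique in law. This is a Markov process whose transition density $p(s,y,t,z)$ is positive and continuous in $(y,z)$, and there are constants $C,\kappa>0$ such that
\begin{equation}\label{eq:gauss}
p(s,y,t,z)\le C\,h_{\kappa(t-s)}(z-y)\qquad\text{for }0\le s<t\le T.
\end{equation}
We set $p:=0$ for $s\ge t$.

Call a Borel function $g$ on $\R^d\times[0,T]$ \emph{moderate} if, for every $\varepsilon>0$, it is bounded by a multiple of $\mathrm{e}^{\varepsilon|y|^2}$. Products of moderate functions are moderate. By \eqref{eq:gauss} and $|y|^2\le2|z|^2+2|y-z|^2$, for each moderate $g$ there is a moderate function $g^*$ of $z$ alone such that
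\begin{equation}\label{eq:star}
\int p(s,y,t,z)\,|g(y,s)|\dd y\le g^*(z)\qquad\text{for }0\le s<t\le T.
\end{equation}

Let $f_0$ and $g$ be moderate. By a \emph{moderate solution} of $(\partial_t-L_{-b})f=g$ with initial value $f_0$ we mean a moderate function $f$, continuous in space for each $t>0$, such that
\begin{equation}\label{eq:weak}
\int\phi(z,t)f(z,t)\dd z-\int\phi(z,0)f_0(z)\dd z
=\int_0^t\!\!\int\big[f\,(\partial_r+L_b)\phi+g\,\phi\big]\dd z\dd r
\end{equation}
for $0<t\le T$ and all $\phi\in C_c^\infty(\R^{d+1})$. A continuous strong solution, whether its derivatives are classical or Sobolev, satisfies \eqref{eq:weak} by integration by parts, because $\nabla\cdot b=0$.

The next lemma is classical and is taken as known in \cite{QSZ}. We include a proof only because $b$ is merely measurable. It is a scalar statement, and applies to vector fields component by component.

\begin{lem}[Duhamel's formula]\label{lem:duhamel}
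Let $f$ be a moderate solution of $(\partial_t-L_{-b})f=g$ with initial value $f_0$, and put
$\mu(\mathrm{d}y\dd s):=f_0(y)\dd y\,\delta_0(\mathrm{d}s)+g(y,s)\dd y\dd s$ on $\R^d\times[0,T)$. Then
\begin{equation}\label{eq:duhamel}
f(z,t)=\int p(s,y,t,z)\,\mu(\mathrm{d}y\dd s)\qquad\text{for all }z\in\R^d,\ 0<t\le T.
\end{equation}
\end{lem}

\begin{proof}
The right-hand side $v$ is moderate by \eqref{eq:star}, and continuous in $z$ by dominated convergence. It satisfies \eqref{eq:weak}: integrate Dynkin's formula
\[
\int p(s,y,t,z)\,\phi(z,t)\dd z-\phi(y,s)=\int_s^t\!\!\int p(s,y,r,z)\,(\partial_r+L_b)\phi(z,r)\dd z\dd r
\]
against $\mu$ over $\{s<t\}$. So $w:=f-v$ satisfies \eqref{eq:weak} with zero data. Since $w$ is moderate, a cut-off allows the choice $\phi(\cdot,r)=h_{t-r}*\psi$ with $\psi\in C_c^\infty(\R^d)$, for which $(\partial_r+L_b)\phi=b\cdot\nabla\phi$. As $|\nabla h_t|\le Ct^{-1/2}h_{2t}$, we obtain
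\[
|w(\cdot,t)|\le C\int_0^t(t-r)^{-1/2}\,h_{2(t-r)}*|w(\cdot,r)|\dd r\qquad\text{a.e.}
\]
Hence the bounded function $m(t):=\int h_{2(T+1-t)}(z)\,|w(z,t)|\dd z$ obeys $m(t)\le C\int_0^t(t-r)^{-1/2}m(r)\dd r$. It therefore vanishes on successive intervals of length $(4C)^{-2}$, and $w=0$.
\end{proof}

We can now describe the idea. For the system $(\partial_t-L_{-b})f=Sf$, write \eqref{eq:duhamel} as $f=P\mu$ with $\mu=f_0\delta_0+Sf$. Let $k$ be the kernel $p(\cdot,\cdot,T,x)$, and let $U$ be the kernel by which we hope to represent $f(x,T)$. The Markov property will give $U=k+USP$. Applying both sides to $\mu$ yields $U(f_0\delta_0)+USf=f(x,T)+USf$, and the term $USf$ drops out.

\section{Pinned diffusions and the gauge functional}

Fix $x\in\R^d$. For $s<T$ and $y\in\R^d$, it is convenient to leave the pinned law unnormalised:
\[
\M^{y,s}[F]:=p(s,y,T,x)\,\E\big[F\,\big|\,X(s)=y,\ X(T)=x\big].
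\]
As usual, and as in \cite{QSZ}, this means the measure on continuous paths from $(y,s)$ to $(x,T)$ whose marginal at times $s<t_1<\dots<t_n<T$ has density
\[
p(s,y,t_1,z_1)\,p(t_1,z_1,t_2,z_2)\cdots p(t_n,z_n,T,x).
\]
If $s<r<T$ and $F$ is a non-negative or integrable functional of the path on $[r,T]$, then
\begin{equation}\label{eq:markov}
\M^{y,s}[F]=\int p(s,y,r,z)\,\M^{z,r}[F]\dd z.
\end{equation}
For cylinder functions this is the definition, and the monotone class theorem does the rest.

Let $S(y,t)$ be a $d\times d$ matrix field. We assume that
\begin{equation}\label{eq:S}
S\text{ is Borel and locally bounded, and }\sup_{t\le T}|S(y,t)|=o(|y|^2)\text{ as }|y|\to\infty.
\end{equation}
Every globally Lipschitz field on $\R^d\times[0,T]$ satisfies \eqref{eq:S}, and \eqref{eq:S} implies that $S$ and $\mathrm{e}^{T|S|}$ are moderate. Along each continuous path, the \emph{gauge functional} $Q$ is the solution of $\frac{\mathrm{d}}{\mathrm{d}t}Q(t)=-Q(t)S(X(t),t)$ with $Q(T)=I$, that is,
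\begin{equation}\label{eq:Q}
Q(s)=I+\int_s^TQ(r)\,S(X(r),r)\dd r.
\end{equation}
Thus $Q(r)$ depends only on the path on $[r,T]$. By Gr\"onwall's inequality,
\begin{equation}\label{eq:R}
|Q(s)|\le1+\int_s^T|Q(r)|\,|S(X(r),r)|\dd r\le R(s):=\exp\int_s^T|S(X(r),r)|\dd r.
\end{equation}

\begin{lem}\label{lem:bound}
If $g$ is moderate, then $\sup_{0\le s<T}\int\M^{y,s}[R(s)]\,|g(y,s)|\dd y<\infty$.
\end{lem}

\begin{proof}
By Jensen's inequality, $R(s)\le\frac1{T-s}\int_s^T\mathrm{e}^{T|S(X(r),r)|}\dd r$. Under $\M^{y,s}$ the density of $X(r)$ is $p(s,y,r,z)\,p(r,z,T,x)$. Applying \eqref{eq:star} twice, we bound the integral by
\[
\frac1{T-s}\int_s^T\!\!\int g^*(z)\,\mathrm{e}^{T|S(z,r)|}\,p(r,z,T,x)\dd z\dd r\le\big(g^*\mathrm{e}^{T|S|}\big)^*(x).\qedhere
\]
\end{proof}

\section{The forward Feynman--Kac formula}

In this section we prove the main theorem.

\begin{thm}\label{thm:FK}
Let $b$ be bounded, Borel measurable and divergence-free. Let $S$ be globally Lipschitz or, more generally, satisfy \eqref{eq:S}. Suppose that the vector field $f$ is a moderate solution of
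\[
(\partial_t-L_{-b})f=Sf\quad\text{in }\R^d\times(0,T],\qquad f(\cdot,0)=f_0.
\]
Then, for every $x\in\R^d$,
\begin{equation}\label{eq:FK}
f(x,T)=\int p(0,\xi,T,x)\,\E\big[Q(0)\,\big|\,X(0)=\xi,\ X(T)=x\big]\,f_0(\xi)\dd\xi,
\end{equation}
where $X$ and $Q$ are given by \eqref{eq:sde} and \eqref{eq:Q}. The integral converges absolutely.
\end{thm}

\begin{proof}
Put $U(y,s):=\M^{y,s}[Q(s)]$, and let $\mu$ be the measure of Lemma \ref{lem:duhamel} with $g=Sf$. Integrating \eqref{eq:Q} with respect to $\M^{y,s}$ and using \eqref{eq:markov}, we find
\begin{equation}\label{eq:U}
U(y,s)=p(s,y,T,x)\,I+\int_0^T\!\!\int p(s,y,r,z)\,U(z,r)\,S(z,r)\dd z\dd r.
\end{equation}
Multiply on the right by $\mu(\mathrm{d}y\dd s)$ and integrate. On the left use the definition of $\mu$, and on the right use \eqref{eq:duhamel} in both terms. This gives
\[
\int U(\xi,0)f_0(\xi)\dd\xi+\int_0^T\!\!\int USf\dd y\dd s
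=f(x,T)+\int_0^T\!\!\int USf\dd z\dd r.
\]
The double integrals cancel, leaving \eqref{eq:FK}.

To justify these steps, replace $Q$ and $S$ by their norms on either side of \eqref{eq:U}. By \eqref{eq:markov} and \eqref{eq:R} the result is at most $\M^{y,s}[R(s)]$, which is $|\mu|$-integrable by Lemma \ref{lem:bound}. Hence \eqref{eq:U} holds $|\mu|$-almost everywhere, Fubini's theorem applies, and the cancelled term is finite.
\end{proof}

\begin{rem}
Theorem \ref{thm:FK} is \cite[Theorem 4]{QSZ}, with weaker regularity assumptions on $S$ and $f$. No growth condition on $f$ is stated there. One is used implicitly when a stochastic integral is treated as a martingale, and one is necessary: for $b=0$ and $S=0$, Tychonoff's non-zero solution with zero initial value \cite{Tychonoff} violates \eqref{eq:FK}. The moderate class contains all functions of bounded, polynomial or exponential growth. For $f_0=\mathrm{e}^{a|\xi|^2}$ with $a>0$, the integral in \eqref{eq:FK} already diverges for the heat equation once $T$ is large.
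\end{rem}

\section{The random vortex system}

In this section $d=3$, and repeated indices are summed. Let $u$ solve the incompressible Navier--Stokes equations on $\R^3\times[0,T]$ with viscosity $\nu$. Let $\omega:=\nabla\wedge u$ be its vorticity and $S:=\frac12(\nabla u+\nabla u^{\top})$ its strain. The regularity and decay that \cite{QSZ} leaves unspecified are taken as follows: $u$ is smooth for $t>0$; $u$ and $\nabla u$ are bounded and continuous on $\R^3\times[0,T]$; and, for each $t$, $u(\cdot,t)$ vanishes at infinity and $\omega(\cdot,t)$ is integrable. Then
\begin{equation}\label{eq:vort}
(\partial_t-L_{-u})\,\omega=S\omega,\qquad\omega(\cdot,0)=\omega_0,
\end{equation}
and for $t>0$ the Biot--Savart law \cite[Section 2.4]{MB} reads
\begin{equation}\label{eq:BS}
u(x,t)=\int K(x-y)\wedge\omega(y,t)\dd y,\qquad
S^k_j(x,t)=\lim_{\delta\downarrow0}\int_{|x-y|>\delta}H^k_{j,i}(x-y)\,\omega^i(y,t)\dd y,
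\end{equation}
where
\[
K(z):=-\frac{z}{4\pi|z|^3},\qquad
H^k_{j,i}(z):=\frac{3z^l}{8\pi|z|^5}\big(\varepsilon^{kli}z^j+\varepsilon^{jli}z^k\big).
\]

For a family of processes $X(\xi,t)$ and random matrices $G(\xi,t,s)$, $0\le s\le t$, put $W(\xi,t):=G(\xi,t,0)\,\omega_0(\xi)$ and define
\begin{align*}
b_{(X,G)}(x,t)&:=\int\E\big[K(x-X(\xi,t))\wedge W(\xi,t)\big]\dd\xi,\\
S^k_{(X,G),j}(x,t)&:=\lim_{\delta\downarrow0}\int\E\big[\mathbf{1}_{\{|x-X(\xi,t)|>\delta\}}\,H^k_{j,i}(x-X(\xi,t))\,W^i(\xi,t)\big]\dd\xi.
\end{align*}
The principal value is needed because $H$ is not locally integrable. Both fields depend only on $\omega_0$ and the law of $(X,G)$. The random vortex system of \cite[Section 5]{QSZ} is
\begin{align}
\mathrm{d}X(\xi,t)&=b_{(X,G)}(X(\xi,t),t)\dd t+\sqrt{2\nu}\dd B(t),&X(\xi,0)&=\xi,\label{eq:rv1}\\
\frac{\mathrm{d}}{\mathrm{d}s}G(\xi,t,s)&=-G(\xi,t,s)\,S_{(X,G)}(X(\xi,s),s),&G(\xi,t,t)&=I.\label{eq:rv2}
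\end{align}

\begin{thm}\label{thm:rv}
Let $X(\xi,\cdot)$ be the diffusion with drift $u$ started from $\xi$ at time $0$, and let $G(\xi,t,\cdot)$ be its gauge functional for $S$ with terminal time $t$. Then $b_{(X,G)}=u$ and $S_{(X,G)}=S$ for $0<t\le T$. In particular, $(X,G)$ solves the closed system \eqref{eq:rv1}, \eqref{eq:rv2}.
\end{thm}

\begin{proof}
Apply Theorem \ref{thm:FK} to \eqref{eq:vort} on $[0,t]$, and integrate over the endpoint against a function $\phi\in L^1+L^\infty$. The pinned laws disintegrate the law of $X(\xi,\cdot)$, so
\begin{equation}\label{eq:test}
\int\phi(y)\,\omega(y,t)\dd y=\int\E\big[\phi(X(\xi,t))\,W(\xi,t)\big]\dd\xi.
\end{equation}
Fubini's theorem applies because $G$ is bounded and, by \eqref{eq:gauss}, the function $\int p(0,\xi,t,\cdot)\,|\omega_0(\xi)|\dd\xi$ lies in $L^1\cap L^\infty$. Now take for $\phi$ the components of $K(x-\cdot)$ and of $\mathbf{1}_{\{|x-\cdot|>\delta\}}H(x-\cdot)$, and use \eqref{eq:BS}.
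\end{proof}

This completes the proof of the results of \cite{QSZ} that we set out to obtain. That paper describes the system as equivalent to the Navier--Stokes equations, and derives it in the direction just proved. We add the other direction as a supplement; nothing above depends on it.

\begin{prop}
Let $\omega_0\in L^1\cap L^\infty$ be divergence-free. Suppose that $(X,G)$ solves \eqref{eq:rv1}, \eqref{eq:rv2} on $[0,T]$, and that $u:=b_{(X,G)}$ and $S:=S_{(X,G)}$ are bounded and Borel measurable. Then $u$ is a distributional solution of the Navier--Stokes equations with initial vorticity $\omega_0$.
\end{prop}

\begin{proof}
Since $G$ is bounded, \eqref{eq:gauss} shows that \eqref{eq:test} defines a field $\omega$, bounded in $L^1\cap L^\infty$ uniformly in $t$. The relations \eqref{eq:BS} hold by definition. By the Calder\'on--Zygmund theory, $\nabla\cdot u=0$, $S$ is almost everywhere the strain of $u$, and $\Omega:=\nabla\wedge u$ is the $L^2$ projection of $\omega$ onto divergence-free fields.

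Equation \eqref{eq:rv2} implies $\partial_tW(\xi,t)=S(X(\xi,t),t)\,W(\xi,t)$. It\^o's formula for $\phi(X(\xi,t),t)\,W(\xi,t)$ then shows that $\omega$ satisfies \eqref{eq:weak} with $b=u$ and $g=S\omega$. Thus $(\partial_t-\nu\Delta)\omega\in L^2(0,T;H^{-1})$, and the energy estimate for the heat equation gives $\omega\in C([0,T];L^2)\cap L^2(0,T;H^1)$.

Pair the equation with the gradient field $\theta:=\omega-\Omega$. The field $S\Omega-(u\cdot\nabla)\Omega=\nabla\wedge(u\wedge\Omega)$ is orthogonal to $\theta$, and so is $(u\cdot\nabla)\theta$. Therefore
\[
\frac12\frac{\mathrm{d}}{\mathrm{d}t}\|\theta\|_2^2+\nu\|\nabla\theta\|_2^2=\int\theta\cdot S\theta\dd y\le\|S\|_\infty\|\theta\|_2^2 .
\]
As $\theta(\cdot,0)=0$, it follows that $\omega=\nabla\wedge u$. Equation \eqref{eq:vort} now says that $\partial_tu+(u\cdot\nabla)u-\nu\Delta u$ is curl-free, and hence a gradient.
\end{proof}

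\begin{thebibliography}{99}

\bibitem{Aronson} D.~G. Aronson. Non-negative solutions of linear parabolic equations. \emph{Ann. Scuola Norm. Sup. Pisa (3)}, 22:607--694, 1968.

\bibitem{BHJ} K.~Bogdan, W.~Hansen and T.~Jakubowski. Time-dependent Schr\"odinger perturbations of transition densities. \emph{Studia Math.}, 189:235--254, 2008.

\bibitem{BFR} B.~Busnello, F.~Flandoli and M.~Romito. A probabilistic representation for the vorticity of a three-dimensional viscous fluid and for general systems of parabolic equations. \emph{Proc. Edinb. Math. Soc.}, 48:295--336, 2005.

\bibitem{Chorin} A.~J. Chorin. Numerical study of slightly viscous flow. \emph{J. Fluid Mech.}, 57:785--796, 1973.

\bibitem{CI} P.~Constantin and G.~Iyer. A stochastic Lagrangian representation of the three-dimensional incompressible Navier--Stokes equations. \emph{Comm. Pure Appl. Math.}, 61:330--345, 2008.

\bibitem{EP} R.~Esposito and M.~Pulvirenti. Three-dimensional stochastic vortex flows. \emph{Math. Methods Appl. Sci.}, 11:431--445, 1989.

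\bibitem{FP} P.~J. Fitzsimmons and J.~Pitman. Kac's moment formula and the Feynman--Kac formula for additive functionals of a Markov process. \emph{Stochastic Process. Appl.}, 79:117--134, 1999.

\bibitem{Fontbona06} J.~Fontbona. A probabilistic interpretation and stochastic particle approximations of the 3-dimensional Navier--Stokes equations. \emph{Probab. Theory Related Fields}, 136:102--156, 2006.

\bibitem{Fontbona10} J.~Fontbona. Stochastic vortex method for forced three-dimensional Navier--Stokes equations and pathwise convergence rate. \emph{Ann. Appl. Probab.}, 20:1761--1800, 2010.

\bibitem{Goodman} J.~Goodman. Convergence of the random vortex method. \emph{Comm. Pure Appl. Math.}, 40:189--220, 1987.

\bibitem{GuoQian} Z.~Guo and Z.~Qian. Stochastic representation-inspired physics-informed neural networks for incompressible fluid flows. arXiv:2611.22624, 2026.

\bibitem{Kac} M.~Kac. On distributions of certain Wiener functionals. \emph{Trans. Amer. Math. Soc.}, 65:1--13, 1949.

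\bibitem{Long} D.-G. Long. Convergence of the random vortex method in two dimensions. \emph{J. Amer. Math. Soc.}, 1:779--804, 1988.

\bibitem{MB} A.~J. Majda and A.~L. Bertozzi. \emph{Vorticity and Incompressible Flow}. Cambridge University Press, 2002.

\bibitem{MPZ} S.~Menozzi, A.~Pesce and X.~Zhang. Density and gradient estimates for non degenerate Brownian SDEs with unbounded measurable drift. \emph{J. Differential Equations}, 272:330--369, 2021.

\bibitem{Qian} Z.~Qian. Stochastic formulation of incompressible fluid flows in wall bounded regions. arXiv:2206.05198, 2022.

\bibitem{QianShen} Z.~Qian and Z.~Shen. On vorticity and expansion-rate of fluid flows, conditional law duality and their representations. arXiv:2308.08019, 2023.

\bibitem{QSZ} Z.~Qian, E.~S\"uli and Y.~Zhang. Random vortex dynamics via functional stochastic differential equations. arXiv:2201.00448, 2022.

\bibitem{SG} J.~Spanier and E.~M. Gelbard. \emph{Monte Carlo Principles and Neutron Transport Problems}. Addison-Wesley, 1969.

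\bibitem{SV} D.~W. Stroock and S.~R.~S. Varadhan. \emph{Multidimensional Diffusion Processes}. Springer, 1979.

\bibitem{Tychonoff} A.~Tychonoff. Th\'eor\`emes d'unicit\'e pour l'\'equation de la chaleur. \emph{Mat. Sbornik}, 42:199--216, 1935.

\end{thebibliography}

\end{document}
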